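# Optimal Bayesian Voting Is Weighted Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** A committee must choose a point in Euclidean space without using money. Its members have quadratic losses and private ideal points, drawn independently from a common prior. Which Bayesian incentive compatible mechanism maximizes their welfare? I answer this question for every committee size, every dimension, and every prior with finite variance. The optimal mechanism is unique and deterministic: each member picks a position and a strictly positive weight from a fixed list, and the decision is the weighted average of the positions. A convex program determines the list. On the line, no strategy-proof mechanism is optimal when ideal points fill an interval. For log-concave priors, I compute optimal welfare up to an error of $o(n^{-1/2})$. It exceeds the welfare of every generalized median rule by an explicit term of order $n^{-1/2}$.

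**Keywords:** Voting, Mechanism Design without Transfers, Spatial Model, Duality

**JEL Classification:** D71, D72, D82

## 1 Introduction

Committees often have to agree on a number. A central bank board sets an interest rate, a jury awards damages, and a council fixes the budgets of its departments. Members know their own preferences, and they cannot pay each other. If losses are quadratic, the best decision is the average of their ideal points. But a member whose report will be averaged has reason to exaggerate it. Taking the median removes this temptation, at the cost of ignoring how far members are from the decision. How much of that information can a committee recover?

The question is well understood when truth-telling must be a dominant strategy. With a continuum of alternatives, its Bayesian counterpart has remained open, even for two members on a line. There are no transfers to absorb the incentive constraints, so the decision itself must both serve and discipline the members.

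The main result of this paper solves the Bayesian problem for ex-ante identical members. The optimal mechanism is

$$
y^*(\theta_1,\dots,\theta_n)=\frac{\sum_i c^*(\theta_i)\,m^*(\theta_i)}{\sum_i c^*(\theta_i)},\qquad c^*>0. \tag{1}
$$

A member with ideal point $\theta$ votes for the *position* $m^*(\theta)$ with the *weight* $c^*(\theta)$. The result holds in any dimension and needs no density or regularity condition. Lotteries and asymmetric treatment of members are allowed, and neither is ever optimal.

The weights do the work that prices do in an auction. A member with little weight is more exposed to the votes of the others, and he dislikes this risk. The designer can therefore discourage a report by attaching less weight to it.

Comparative statics measure what this instrument is worth. On the line, the optimum is never strategy-proof when ideal points fill an interval. In a large committee with a log-concave prior, its advantage over generalized median rules vanishes only at the rate $n^{-1/2}$.

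### 1.1 Related Literature

Moulin (1980) characterizes generalized median rules by strategy-proofness. Gershkov, Moldovanu, and Shi (2017) find the utilitarian optimum among deterministic, anonymous, unanimous, dominant-strategy mechanisms with finitely many ordered alternatives. Their analysis leaves Bayesian and random mechanisms open. I allow both, in the quadratic model with a continuum of alternatives.

Bayesian optima are known for two alternatives (Schmitz and Tröger, 2012; Azrieli and Kim, 2014). With more alternatives, Börgers and Postl (2009) study the second best largely numerically, and Kim (2017) shows that cardinal rules can improve on ordinal ones.

The closest papers concern a decision on a line. Renault and Trannoy (2005) analyze the average voting rule. Rosar (2015) compares the median with an average of optimally restricted reports. Carrasco and Fuchs (2009) study monotone rules for two agents and propose a bisection procedure. I optimize over all mechanisms, for any number of agents and issues. One consequence is that bisection is not the unrestricted optimum.

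Several ingredients are borrowed. The use of variance as a substitute for money comes from Kováč and Mylovanov (2009) and Goltsman, Hörner, Pavlov, and Squintani (2009). My ballots are virtual utilities in the sense of Myerson (1984). They are generated by flows between types, as in Cai, Devanur, and Weinberg (2016), and tested against all incentive compatible menus, in the spirit of Daskalakis, Deckelbaum, and Tzamos (2017). Given well-behaved multipliers, a ratio such as (1) follows by completing a square. The difficulty is that the multipliers could degenerate and leave the ratio equal to $0/0$. The central step of this paper rules that out.

## 2 An Example

Two agents have independent ideal points, each equally likely to be $-11$, $-6$, $6$, or $11$. Call types $\pm6$ moderates and types $\pm11$ extremists. Measure welfare by the reduction in total expected loss relative to always choosing zero.

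### 2.1 Familiar Rules

Averaging the true ideal points gives welfare $78.5$. This rule is not incentive compatible. A moderate of type $6$ gains by reporting $11$, which moves the expected decision from $3$ to $5.5$ and leaves its variance unchanged.

One remedy is to take the median of the two reports and zero. Another is to ask only for the sign of each ideal point, choosing $\pm8.5$ after agreement and zero otherwise. Both rules are truthful, and both give welfare $72.25$.

### 2.2 Weighted Ballots

Now let each agent vote either for $\pm6$ with weight $7$, or for $\pm12$ with weight $5$. If moderates choose the first option and extremists the second, the weighted averages are as follows.

| Own type | Other: $-11$ | Other: $-6$ | Other: $6$ | Other: $11$ | Mean | Second moment |
|---|---|---|---|---|---|---|
| $6$ | $-1.5$ | $0$ | $6$ | $8.5$ | $3.25$ | $27.625$ |
| $11$ | $0$ | $1.5$ | $8.5$ | $12$ | $5.5$ | $54.625$ |

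Moving from the first row to the second changes the payoff of type $\theta$ by $4.5\,\theta-27$. The moderate is indifferent and the extremist strictly prefers the second row. By symmetry, nobody gains by switching sides.

Welfare is $77.75$, so the rule recovers $88\%$ of what the two remedies lose. It does so even though two extremists of type $11$ obtain the decision $12$. Corollary 1 below shows that no mechanism does better.

## 3 A Model of Voting without Money

### 3.1 Setup

There are $n\ge2$ agents. Their types $\theta_1,\dots,\theta_n$ are independent draws from a distribution $F$ on $\mathbb R^d$ with support $\Theta$. The distribution has a finite second moment and is not a point mass. I normalize $\mathbb E\theta=0$. A decision $y\in\mathbb R^d$ gives agent $i$ the payoff $-|y-\theta_i|^2$.

A *mechanism* measurably assigns a lottery over decisions to each profile of reports. It is *Bayesian incentive compatible* (BIC) if truth-telling is optimal for every type when the others are truthful. Its welfare is

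$$
W=\sum_i\mathbb E\big[|\theta_i|^2-|y-\theta_i|^2\big].
$$

I restrict attention to $\mathbb E|y|^2<\infty$, since otherwise $W=-\infty$. Let $V_n$ be the supremum of $W$ over BIC mechanisms. The first-best welfare is $\mathbb E|\theta|^2$.

### 3.2 Menus and Plans

An agent cares only about the mean $A$ of the decision and its expected squared norm $S$. For pairs in $\mathbb R^d\times\mathbb R$, write

$$
\langle(a,c),(A,S)\rangle=2a\cdot A-cS,\qquad t(\theta)=(\theta,1).
$$

Up to a constant, type $\theta$ has the payoff $\langle t(\theta),(A,S)\rangle$. A *menu* is a function $X=(A,S)$ of the report, with $A\in L^2(F)$ and $S\in L^1(F)$. It is *truthful* if

$$
\langle t(\theta),X(\theta)-X(\theta')\rangle\ge0\quad\text{for almost every }(\theta,\theta').
$$

A *plan* $(y,s)$ consists of a symmetric function $y\in L^2(F^n;\mathbb R^d)$ and a nonnegative function $s\in L^1(F)$. The first is the expected decision, and the second is the variance added by lotteries, given one agent's report. Write $y_\theta=y(\theta,\cdot)$, and let $\|\cdot\|$ denote the $L^2$ norm over the other agents' types. The plan's menu and welfare are

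$$
X(\theta)=\big(\mathbb E y_\theta,\ \|y_\theta\|^2+s(\theta)\big),\qquad W(y,s)=n\,\mathbb E\langle t,X\rangle .
$$

A plan is truthful if its menu is.

**Lemma 1.** *Every BIC mechanism induces a truthful plan $(y,s)$ with the same welfare, and $s=0$ only if the mechanism chooses $y$ almost surely. Every truthful plan is induced by a BIC mechanism. Moreover, $V_n>0$.*

All proofs are in the appendix.

## 4 The Optimal Mechanism

### 4.1 Ballots and a Bound on Welfare

A *ballot* is a pair $(a,c)$, with weight $c$ and position $a/c$. A ballot rule $b=(a,c)$ assigns a ballot to each type. Call it *admissible* if $a\in L^2(F)$, if $c$ lies between two positive constants, and if

$$
\mathbb E\langle b-t,X\rangle\ge0\quad\text{for every truthful menu }X. \tag{2}
$$

Admissible rules form a convex set that contains $t$ and does not depend on $n$. Constant menus in (2) give $\mathbb Ea=0$ and $\mathbb Ec=1$.

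Lagrange multipliers supply rules that satisfy (2). For a bounded function $\lambda\ge0$ on $\Theta^2$, define

$$
b_\lambda(\theta)=t(\theta)+\int\big[\lambda(\theta,\theta')\,t(\theta)-\lambda(\theta',\theta)\,t(\theta')\big]\,dF(\theta').
$$

Then, for every menu,

$$
\mathbb E\langle b_\lambda-t,X\rangle=\iint\lambda(\theta,\theta')\,\langle t(\theta),X(\theta)-X(\theta')\rangle\,dF(\theta)\,dF(\theta'). \tag{3}
$$

With each admissible rule I associate a weighted average and a number:

$$
y_b=\frac{\sum_i a(\theta_i)}{\sum_i c(\theta_i)},\qquad J(b)=\mathbb E\,\frac{\big|\sum_i a(\theta_i)\big|^2}{\sum_i c(\theta_i)}.
$$

The functional $J$ is convex.

**Lemma 2.** *For every admissible $b$ and every plan $(y,s)$ with menu $X$,*

$$
J(b)-W(y,s)=\mathbb E\Big[|y-y_b|^2\sum_i c(\theta_i)\Big]+n\,\mathbb E[cs]+n\,\mathbb E\langle b-t,X\rangle. \tag{4}
$$

*Some truthful plan attains $V_n$, and*

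$$
V_n=\inf\{J(b): b\text{ admissible}\}. \tag{D}
$$

For a truthful plan, all three terms on the right of (4) are nonnegative. For an optimal plan, they must all vanish along a minimizing sequence for (D).

### 4.2 Positive Weight Lemma

Lemma 2 does not yet identify the optimum. Along a minimizing sequence, the weights of some types might tend to zero. All of the weight might even concentrate on a null set. Equation (4) would then say nothing about the decision when every agent has zero weight, and it would not exclude lotteries.

**Lemma 3 (Positive Weight Lemma).** *Suppose that a minimizing sequence for (D) converges almost everywhere to a finite limit $(a,c)$. Then $c>0$ almost everywhere.*

The idea is to offer a bonus $\varepsilon$ for casting a zero ballot. This raises true welfare by an amount proportional to $\varepsilon$. By (2), welfare measured with the ballots must rise at least as much. But types with zero weight do not count in that measure. Types with positive weight collect the bonus only by giving up their influence, which costs more than a small bonus is worth. Measured welfare therefore rises by at most $o(\varepsilon)$, a contradiction.

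### 4.3 The Optimal Rule

**Theorem 1.** *For every $n\ge2$, every $d\ge1$, and every prior $F$ as above:*

1. *An optimal BIC mechanism exists and is unique up to null sets. It is deterministic and has the form (1), with $c^*>0$ almost everywhere.*
2. *Program (D) has a minimizing sequence that converges almost everywhere to a finite limit. The limit of any such sequence can be taken as $(c^*m^*,c^*)$.*

With atomless types, lotteries can often be purified (Chen, He, Li, and Sun, 2019). Theorem 1 allows atoms, and it says that lotteries are strictly suboptimal. A fine whose proceeds are destroyed enters payoffs exactly as $s$ does, so the designer would not burn money either.

### 4.4 Constructing the Ballots

The unknown in (D) is a function of a single type. The expectation over profiles can also be removed. Using $1/x=\int_0^\infty e^{-\tau x}d\tau$ and writing $L(\tau)=\mathbb Ee^{-\tau c}$,

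$$
J(b)=\int_0^\infty\Big(n\,\mathbb E\big[|a|^2e^{-\tau c}\big]L(\tau)^{n-1}+n(n-1)\big|\mathbb E[ae^{-\tau c}]\big|^2L(\tau)^{n-2}\Big)d\tau .
$$

A candidate solution can be verified directly from (4).

**Corollary 1.** *Suppose that $b$ is admissible, the plan $(y_b,0)$ is truthful, and its menu satisfies (2) with equality. Then $y_b$ is the optimal mechanism.*

In Section 2, the normalized ballots of types $6$ and $11$ are $t(6)+\frac16t(6)$ and $t(11)-\frac16t(6)$. They come from a multiplier on the moderate's constraint, which binds. By (3), the corollary applies.

On the line, there is a convenient family for which equality in (2) is automatic.

**Lemma 4.** *Let $d=1$, let $\Theta$ be an interval, and let $F$ have a density $f$ that is positive on its interior. Take a bounded $c\ge0$ with $\mathbb Ec=1$, and put*

$$
G(z)=\int_{-\infty}^z c\,dF,\qquad a(\theta)=\theta c(\theta)+\frac{G(\theta)-F(\theta)}{f(\theta)}.
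$$

*If $a\in L^2(F)$, then $(a,c)$ satisfies (2) with equality for every truthful menu.*

## 5 Comparative Statics

Throughout this section, $d=1$.

### 5.1 The Effect of the Solution Concept

A mechanism is *strategy-proof* if truth-telling maximizes each agent's expected payoff whatever the others report. The *bisection rule* for two agents asks which half of the current interval contains each type. It chooses the midpoint if they disagree and otherwise continues in the agreed half.

**Proposition 1.** *Suppose that $\Theta$ is an interval. For every $n\ge2$, no strategy-proof mechanism, deterministic or random, attains $V_n$. When $n=2$ and $F$ is uniform, the bisection rule does not attain $V_2$.*

Both claims follow from uniqueness, because none of these rules can be written as a nonconstant weighted average with positive weights.

### 5.2 The Effect of Committee Size

Define

$$
\mu_+=\mathbb E[\theta\mid\theta>0],\qquad \mu_-=-\mathbb E[\theta\mid\theta<0],\qquad \Delta=\mu_++\mu_-,\qquad \sigma^2=\mu_+\mu_- .
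$$

For an atomless prior, $\sigma^2$ is the welfare of a planner who observes only the sign of each type. A *generalized median rule* chooses the median of the $n$ reports and $n+1$ fixed points of the extended line.

**Theorem 2.** *Suppose that $F$ has a log-concave density $f$. As $n\to\infty$,*

$$
V_n=\sigma^2+\frac{f(0)\,\Delta^2\,\sigma}{\pi\sqrt n}+o(n^{-1/2}).
$$

*The supremum of welfare over generalized median rules is at most $\sigma^2+o(n^{-1/2})$.*

For the uniform prior on $[-1,1]$, the first two terms are $\frac14+\frac1{4\pi\sqrt n}$. For the standard normal prior, they are $\frac2\pi+\frac8{\pi^3\sqrt n}$.

In a large committee, the decision falls within a distance of order $n^{-1/2}$ of the prior mean. The gain comes from the agents whose ideal points lie in that window. The ballots in the proof give them extra weight, spread according to a density $\gamma$. Program (D) then reduces to minimizing $\int(1+x^2)\gamma(x)^2dx$. The Cauchy density solves this problem, with value $1/\pi$.

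## 6 Concluding Remarks

### 6.1 Open Directions

The agents in this paper are ex-ante identical. The Positive Weight Lemma uses this symmetry, and I do not know whether lotteries are useful when priors or welfare weights differ across agents.

The decision space is also unrestricted. If decisions must lie in a convex set that contains all the positions $m^*(\theta)$, the same rule remains optimal. Other restrictions require a separate analysis. Finally, for a fixed $n$, the ballots are determined by (D) and need not have a closed form.

### 6.2 Conclusion

A committee without money can still put a price on exaggeration, because it controls how much each vote counts. With quadratic losses and ex-ante identical members, this is the only instrument it needs.

# Appendix

## A Proofs

I use four classical results.

- **Minimax** (Fan, 1953). Let a real function on a product of two convex sets be affine in each argument. If the second set is compact and the function is continuous in the second argument, then $\sup\min=\min\sup$, with the minimum taken over the second set.
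- **Komlós (1967).** A bounded sequence in $L^1$ has a subsequence whose Cesàro means converge almost everywhere to an integrable function. The same holds, with the same limit, for every further subsequence.
- **Banach–Saks.** A bounded sequence in $L^2$ has a subsequence whose Cesàro means converge in $L^2$.
- **Binomial expansion** (Uspensky, 1937, Chapter VII). Let $N$ be binomial with parameters $(n,p)$, and let $\nu^2=np(1-p)\ge25$. Uniformly in $p$ and $w$,

$$
\mathbb P(N\le np+w\nu)=\Phi(w)+\frac{\varphi(w)}{\nu}\Big[\frac{(1-2p)(1-w^2)}6+\frac12-\{np+w\nu\}\Big]+O(\nu^{-2}). \tag{5}
$$

Here $\Phi$ and $\varphi$ are the standard normal distribution function and density, and braces denote the fractional part.

### Proof of Lemma 1

**Step 1. From mechanisms to plans.** Given a BIC mechanism, let $\tilde y$ be its decision when the reports are first permuted uniformly at random. Put

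$$
y=\mathbb E[\tilde y\mid\theta_1,\dots,\theta_n],\qquad s(\theta)=\mathbb E\big[|\tilde y-y|^2\mid\theta_1=\theta\big].
$$

The menu of this plan is the average of the $n$ agents' menus in the original mechanism. It is therefore truthful and gives the same welfare. If $s=0$, then $\tilde y=y$ almost surely. The identity permutation has positive probability, so the original decision also equals $y$ almost surely.

**Step 2. From plans to mechanisms.** Take a truthful plan. If $\mathbb Es>0$, add to $y$ a mean-zero noise whose expected squared norm, given the reports, is $\prod_js(\theta_j)/(\mathbb Es)^{n-1}$. Otherwise add nothing. Each agent then faces the menu $X$.

It remains to handle a null set of types. The essential range $M$ of $X$ is a closed subset of $\{S\ge|A|^2\}$, so $\langle t(\theta),\cdot\rangle$ attains its maximum on $M$ for every $\theta$. By Fubini's theorem, $X(\theta)$ is such a maximizer for all $\theta$ in a Borel set $\Theta_0$ of full measure. Select a maximizer measurably for each remaining type.

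When exactly one report lies outside $\Theta_0$, use a lottery with the selected moments. When several do, choose zero. The resulting mechanism is BIC and induces the plan.

**Step 3. Positive value.** Take a unit vector $e$ with $\mathbb E|e\cdot\theta|>0$, and let agent 1 choose between $\pm\varepsilon e$. Welfare is $2\varepsilon\,\mathbb E|e\cdot\theta|-n\varepsilon^2$, which is positive for small $\varepsilon$. ∎

### Proof of Lemma 2

By symmetry,

$$
n\,\mathbb E\langle b,X\rangle=\mathbb E\Big[2y\cdot\sum_ia(\theta_i)-|y|^2\sum_ic(\theta_i)\Big]-n\,\mathbb E[cs].
$$

Completing the square gives (4). Hence $J(b)\ge V_n$. It also shows that $J(b)$ is the maximum of $n\,\mathbb E\langle b,X\rangle$ over all plans, truthful or not.

Parametrize plans by $(y,S)$, subject to $S(\theta)\ge\|y_\theta\|^2$. This set is convex, and $X$ is linear in $(y,S)$. Define

$$
P(X)=\iint\langle t(\theta),X(\theta')-X(\theta)\rangle^+\,dF\,dF,\qquad v_k=\sup_{\text{plans}}\big[\mathbb E\langle t,X\rangle-kP(X)\big].
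$$

The numbers $v_k$ are finite and decrease to a limit $v_\infty\ge V_n/n$.

**Step 1. A truthful plan attains $nv_\infty$.** Take plans $(y_k,S_k)$ within $1/k$ of the supremum defining $v_k$. Every plan satisfies

$$
\mathbb E\langle t,X\rangle\le2\big(\mathbb E|\theta|^2\,\mathbb ES\big)^{1/2}-\mathbb ES .
$$

Thus $\mathbb E|y_k|^2\le\mathbb ES_k$ is bounded, $P(X_k)\to0$, and $\liminf\mathbb E\langle t,X_k\rangle\ge v_\infty$. Since $P$ is convex, these properties survive passage to subsequences and Cesàro means.

By the Komlós and Banach–Saks theorems, I may assume that $S_k\to S$ almost everywhere and $y_k\to y$ in $L^2$. Along a further subsequence, $\|(y_k)_\theta-y_\theta\|\to0$ for almost every $\theta$. So $(y,S)$ is a plan, and its menu $X$ is the almost-everywhere limit of $X_k$.

Fatou's lemma gives $P(X)=0$ and $\mathbb ES\le\liminf\mathbb ES_k$. The plan is therefore truthful, with welfare at least $nv_\infty$. It follows that $V_n=nv_\infty$ and that this value is attained.

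**Step 2. There is no duality gap.** By (3),

$$
\mathbb E\langle t,X\rangle-kP(X)=\min_{0\le\lambda\le k}\mathbb E\langle b_\lambda,X\rangle .
$$

The set of such $\lambda$ is weak-star compact, and the objective is weak-star continuous in $\lambda$. The minimax theorem gives $\lambda_k$ with $\sup_{\text{plans}}\mathbb E\langle b_{\lambda_k},X\rangle=v_k$.

The weights of $b_{\lambda_k}$ are bounded. They are also nonnegative almost everywhere, since otherwise raising $s$ would make this supremum infinite. Hence $b_k=(1-1/k)\,b_{\lambda_k}+t/k$ is admissible, and

$$
J(b_k)\le(1-1/k)\,nv_k+J(t)/k\longrightarrow V_n. \qquad ∎
$$

### Proof of Lemma 3

Let $b_k=(a_k,c_k)$ be the sequence, and fix an optimal truthful plan $(y,s)$ with menu $X$. The three terms in (4) tend to zero. By the Cauchy–Schwarz inequality and $\mathbb Ec_k=1$,

$$
\mathbb E\Big|\,y\sum_ic_k(\theta_i)-\sum_ia_k(\theta_i)\Big|\le\sqrt{n\,(J(b_k)-V_n)}\longrightarrow0 .
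$$

Therefore

$$
y\sum_ic(\theta_i)=\sum_ia(\theta_i)\quad\text{almost surely.} \tag{6}
$$

Suppose that $Z=\{c=0\}$ has positive measure. By (6), $\sum_ia(\theta_i)=0$ almost everywhere on $Z^n$. Independence then forces $a=0$ almost everywhere on $Z$. Write $m=a/c$ outside $Z$.

**Step 1. Some types in $Z$ face a nonconstant decision.** Suppose that $y_z$ is constant for almost every $z\in Z$. By symmetry, there is then a single point $y_0$ such that $y=y_0$ almost surely whenever some type lies in $Z$. Applying (6) to profiles with exactly one type outside $Z$ gives $m=y_0$ almost everywhere outside $Z$. Thus $y$ is constant, which contradicts $V_n>0$.

Around each nonconstant element of $L^2(F^{n-1};\mathbb R^d)$, draw the open ball whose radius is one third of its distance from the constants. By separability, countably many of these balls cover all nonconstant elements. So there are a function $w$ at distance $3\delta>0$ from the constants and a set $Z'\subset Z$ of positive measure such that

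$$
\|y_z-w\|<\delta\quad\text{for all }z\in Z'. \tag{7}
$$

**Step 2. A bound on the gain from switching to $Z'$.** Let $B_k=\sum_{j\ge2}b_k(\theta_j)$ be the other agents' total ballot, and let $C_k$ be its weight. Write $q(a,c)=a/c$ and $p_{k,\theta}=q(b_k(\theta)+B_k)$. With expectations over the other agents' types, define

$$
e_k(\theta,\theta')=\mathbb E\big[(c_k(\theta)+C_k)\,|y_{\theta'}-p_{k,\theta}|^2\big]+c_k(\theta)\,s(\theta').
$$

By (4), $e_k(\theta,\theta)\to0$ in $L^1(F)$. Pass to a subsequence and remove a null set from $Z'$. I may then assume that every $z\in Z'$ has $X(z)$ finite, $b_k(z)\to0$, and $e_k(z,z)\to0$, and that (6) holds almost surely given $\theta_1=z$.

Completing the square gives

$$
\langle b_k(\theta),X(\theta')\rangle=\mathbb E\big[(c_k(\theta)+C_k)|p_{k,\theta}|^2\big]-\mathbb E\big\langle B_k,(y_{\theta'},|y_{\theta'}|^2)\big\rangle-e_k(\theta,\theta').
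$$

The first term on the right depends only on $\theta$, and the second only on $\theta'$. They cancel in a double difference:

$$
\langle b_k(\theta)-b_k(z),X(z)-X(\theta)\rangle=e_k(\theta,\theta)+e_k(z,z)-e_k(\theta,z)-e_k(z,\theta).
$$

Since $X$ is integrable, it follows that for each fixed $z\in Z'$,

$$
\langle b_k(\theta),X(z)-X(\theta)\rangle\le-e_k(\theta,z)+\rho_{k,z}(\theta), \tag{8}
$$

where $\rho_{k,z}\ge0$ and $\rho_{k,z}\to0$ in $L^1(F)$.

**Step 3. Switching is costly for types with large weight.** I claim that there is a $K$ such that $\|w-q(\beta+B_k)\|\ge2\delta$ whenever $k\ge K$ and the ballot $\beta$ has weight at least $K$.

Otherwise the inequality fails along some $k_j\to\infty$ and ballots $\beta_j$ whose weights tend to infinity. Along a subsequence, their positions converge to some $\bar m\in\mathbb R^d\cup\{\infty\}$. Since $B_{k_j}$ has a finite limit almost surely, $q(\beta_j+B_{k_j})\to\bar m$ almost surely. By Fatou's lemma, $\bar m$ is finite and $\|w-\bar m\|\le2\delta$. This contradicts the choice of $w$.

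Combining the claim with (7), for all $z\in Z'$ and $k\ge K$,

$$
e_k(\theta,z)\ge\delta^2c_k(\theta)\quad\text{whenever }c_k(\theta)\ge K. \tag{9}
$$

**Step 4. Switching is costly for types with positive weight.** Define $\eta(\theta)=\frac12\inf_{z\in Z'}\|y_z-y_\theta\|^2$. The inequality $|y_z-p|^2\ge\frac12|y_z-y_\theta|^2-|y_\theta-p|^2$ gives

$$
e_k(\theta,z)\ge c_k(\theta)\,\eta(\theta)-e_k(\theta,\theta). \tag{10}
$$

I claim that $\eta>0$ almost everywhere outside $Z$. If $m$ is constant outside $Z$, then (6) makes $y_\theta$ constant for such types, and (7) gives $\eta(\theta)\ge2\delta^2$.

If $m$ is not constant, consider the event that $\theta_2\notin Z$, that $m(\theta_2)\ne m(\theta)$, and that $\theta_j\in Z$ for all $j\ge3$. It has positive probability. On this event, (6) gives $y_z=m(\theta_2)$ for every $z\in Z'$, while $y_\theta$ lies strictly between $m(\theta)$ and $m(\theta_2)$. So $\|y_z-y_\theta\|$ has a positive lower bound that does not depend on $z$.

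**Step 5. The bonus.** Fix $\varepsilon\in(0,\delta^2)$ and a finite set $Q\subset Z'$. Let $X^\varepsilon(\theta)$ be type $\theta$'s favorite among $X(\theta)$ and the items $X(z)-(0,\varepsilon)$ for $z\in Q$. This is a truthful menu, and no type is worse off under it.

The set $X(Z')$ has a countable dense subset. By monotone convergence, $Q$ can therefore be chosen so that $\mathbb E\langle t,X^\varepsilon-X\rangle\ge\varepsilon F(Z')/2$. Apply (2) to $X^\varepsilon$, and recall that $\mathbb E\langle b_k-t,X\rangle\to0$. This yields

$$
\liminf_k\mathbb E\langle b_k,X^\varepsilon-X\rangle\ge\varepsilon F(Z')/2 .
$$

On the other hand, (8), (9), and (10) imply, for $k\ge K$,

$$
\langle b_k(\theta),X^\varepsilon(\theta)-X(\theta)\rangle\le\min\{c_k(\theta),K\}\,(\varepsilon-\eta(\theta))^++e_k(\theta,\theta)+\sum_{z\in Q}\rho_{k,z}(\theta).
$$

Take expectations, let $k\to\infty$ using bounded convergence, and divide by $\varepsilon$:

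$$
F(Z')/2\le K\,F\big(\{c>0,\ \eta<\varepsilon\}\big).
$$

Neither $K$ nor $Z'$ depends on $\varepsilon$. By Step 4, the right side tends to zero with $\varepsilon$. This contradicts $F(Z')>0$. ∎

### Proof of Theorem 1

Every admissible rule has $\mathbb Ec=1$. Since $\mathbb Ea=0$, the Jensen and Cauchy–Schwarz inequalities give

$$
\mathbb E|a|\le\mathbb E\Big|\sum_ia(\theta_i)\Big|\le\sqrt{nJ(b)}.
$$

A minimizing sequence is thus bounded in $L^1$. By the Komlós theorem, the Cesàro means of a subsequence converge almost everywhere to a finite limit. By convexity, they are admissible and still minimizing.

Let $(a^*,c^*)$ be the limit of any such sequence. Lemma 3 gives $c^*>0$ almost everywhere. Put $m^*=a^*/c^*$.

An optimal truthful plan exists by Lemma 2. Let $(y,s)$ be any such plan. Equation (6) shows that $y$ is given by (1). By (4) and Fatou's lemma, $\mathbb E[c^*s]=0$, so $s=0$. Lemma 1 now gives an optimal mechanism and shows that every optimal mechanism equals (1) almost surely. ∎

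### Proof of Lemma 4

Let $X=(A,S)$ be truthful, and let $U(\theta)$ be the supremum of $\langle t(\theta),\cdot\rangle$ over its essential range. Then $U$ is convex and integrable. Almost everywhere, $U=2\theta A-S$ and $U'=2A$. With $\Lambda=G-F$,

$$
\langle b-t,X\rangle\,f=(c-1)fU+2\Lambda A=(\Lambda U)' .
$$

It remains to show that $\Lambda U$ vanishes at the ends of $\Theta$. Near the upper end, $|\Lambda|$ is at most a constant times $1-F$. By convexity, $|U|$ is either bounded or increasing there. In the second case,

$$
(1-F(z))\,|U(z)|\le\mathbb E\big[|U|\mathbf 1_{\theta>z}\big]\longrightarrow0 .
$$

So $\Lambda U\to0$ in both cases. The lower end is symmetric. ∎

### Proof of Proposition 1

Suppose that a strategy-proof mechanism attains $V_n$. It is BIC, so it equals (1) almost surely. Let $\mathcal G$ be the set of triples $(\theta,m,c)$ with $c>0$ in the support of the law of $(\theta,m^*(\theta),c^*(\theta))$. The types appearing in $\mathcal G$ are dense in $\Theta$. By continuity, the weighted average satisfies the dominant-strategy constraints for all profiles and deviations drawn from $\mathcal G$.

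**Step 1. Positions equal types on an interval.** Take two triples with types $\theta,\theta'$ and positions $m<m'$. Let $y_k$ be the decision when $k$ agents use the second triple and the rest use the first. Then $m=y_0<\dots<y_n=m'$, and the incentive constraints give

$$
\theta\le\frac{y_k+y_{k+1}}2\le\theta'\qquad(0\le k<n).
$$

Using $k=0$ and $k=n-1$, we get $\theta'-\theta\ge(m'-m)/2$ and $\theta\le(m+m')/2\le\theta'$.

The first inequality shows that the position is a Lipschitz function of the type, which extends to $\Theta$. The second shows that $m(\theta)$ is the point of the interval $m(\Theta)$ nearest to $\theta$. Since $V_n>0$, the function $m$ is not constant. Thus $m(\theta)=\theta$ on some open interval $I\subset\Theta$.

**Step 2. No weights are consistent with this.** Take triples with types $\theta<\theta'$ in $I$. Let $y\in(\theta,\theta')$ be the decision when one agent uses the first and the others use the second, whose weight is $c'$.

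Consider any triple with type $x\in I'=((\theta+y)/2,\,y)$ and weight $c$, facing the same opponents. Its decision must be at least as close to $x$ as $y$ is, and no closer to $\theta$. So its decision is $y$, which means

$$
c=\frac{(n-1)\,c'\,(\theta'-y)}{y-x}.
$$

The weights are therefore bounded near each point of $I'$ and unbounded near $y$. Repeating the argument with $I'$ in place of $I$ gives a point of $I'$ near which they are unbounded. This is a contradiction.

**Step 3. Bisection.** Take $\Theta=[-1,1]$, and suppose that bisection has the form (1), with $a=c^*m^*$. It chooses zero when the signs differ, so $a$ is almost everywhere a constant $\kappa$ on $(0,1)$. It chooses $1/2$ on $(0,\frac12)\times(\frac12,1)$, so $c^*(\theta_1)+c^*(\theta_2)=4\kappa$ almost everywhere there.

Hence $c^*$ is almost everywhere constant on $(\frac12,1)$, and (1) is constant on $(\frac12,1)^2$. Bisection is not constant on that square. ∎

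### Proof of Theorem 2

A log-concave density is bounded and has all moments. It is positive and locally Lipschitz on the interior of $\Theta$, which contains zero. The ratio $f/(1-F)$ is nondecreasing and $f/F$ is nonincreasing (Bagnoli and Bergstrom, 2005).

Put $h=\sigma/\sqrt n$ and $H=f(0)\Delta^2h$. The first claim is that $V_n=\sigma^2+H/\pi+o(h)$. Let $a^0(\theta)$ equal $\mu_+$ for $\theta>0$ and $-\mu_-$ otherwise. Then $\mathbb Ea^0=0$ and $\mathbb E(a^0)^2=\mathbb E[\theta a^0]=\sigma^2$.

For a density $\gamma$ with distribution function $\Gamma$, define

$$
u(x)=\Gamma(x)-\mathbf 1_{x>0},\qquad r(x)=(xu)'=u+x\gamma .
$$

On each half-line, $r^2-x^2\gamma^2=(xu^2)'$. Hence $\int r^2=\int x^2\gamma^2$ if $\gamma$ is the Cauchy density, or is bounded with compact support.

**Step 1. Weights away from the mean.** Define

$$
G^0(z)=\frac1z\int_0^z\big(F+a^0f\big)\,dx\qquad(z\ne0).
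$$

This function jumps by $f(0)\Delta$ at zero. I claim that it tends to $0$ and $1$ at the ends of $\Theta$, and that $c^0=(G^0)'/f$, defined for $z\ne0$, is nonnegative and bounded.

For $z>0$, we have $G^0=1-D/z$, where

$$
D(z)=\mu_+(1-F(z))-\int_z^\infty(1-F),\qquad D'=(1-F)\Big(1-\frac{\mu_+f}{1-F}\Big).
$$

The function $D$ vanishes at zero and at the upper end of $\Theta$. Its derivative is positive and decreasing on an initial interval, possibly empty, and nonpositive afterwards. So $D\ge0$ and $D/z$ is nonincreasing. This gives

$$
c^0=\frac{D-zD'}{z^2f}\ge0 .
$$

Near zero, $c^0$ is bounded because $D'$ is Lipschitz. Elsewhere it is at most $\mu_+(1-F)/(z^2f)+\mu_+/z$, which is bounded away from zero's neighborhood. The case $z<0$ is symmetric.

**Step 2. The upper bound.** Fix $\ell>0$, and let $\gamma(x)=\mathbf 1_{|x|\le\ell}/\big[2(1+x^2)\arctan\ell\big]$. For large $n$, the function $G(z)=G^0(z)+f(0)\Delta\,u(z/h)$ is an absolutely continuous distribution function on $\Theta$. The corresponding ballots in Lemma 4 are

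$$
c=c^0+\frac{f(0)\Delta}{hf}\,\gamma(\theta/h),\qquad a=a^0+\frac{f(0)\Delta}{f}\,r(\theta/h).
$$

Replace $(a,c)$ by $(1-1/n)(a,c)+t/n$, keeping the notation. The resulting rule $b$ is admissible and has $c\ge1/n$.

Because $r$ integrates to zero on each half-line, the cross term between $a^0$ and $r$ in $\mathbb Ea^2$ vanishes. Thus

$$
\mathbb Ea^2=\sigma^2+H\int x^2\gamma^2+o(h),\qquad h^2\,\mathbb Ec^2=H\int\gamma^2+o(h).
$$

Moreover, $\mathbb Ea^4$, $\mathbb E[a^2c]$, and $\mathbb E|ac|$ are $O(1)$, and $\mathbb E[a^2c^2]=O(\sqrt n)$.

Let $T=n^{-1/2}\sum_ia(\theta_i)$ and $R=n^{-1}\sum_ic(\theta_i)-1$. Then

$$
J(b)=\mathbb E\frac{T^2}{1+R}=\mathbb Ea^2-\mathbb E[T^2R]+\mathbb E\frac{T^2R^2}{1+R}.
$$

Expanding the independent mean-zero sums gives

$$
\mathbb E[T^2R]=O(1/n),\qquad \mathbb E[T^2R^2]=h^2\,\mathbb Ec^2+O(1/n).
$$

Fix $\delta\in(0,1)$. Chernoff's method, with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, yields

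$$
\mathbb P(R<-\delta)\le\exp\big(-n\delta^2/(2\,\mathbb Ec^2)\big).
$$

This decays faster than any power of $n$. On that event, $T^2R^2/(1+R)\le nT^2$. Since $\mathbb ET^4=O(1)$, the event contributes $o(h)$. Off the event, $1+R\ge1-\delta$. As $\delta$ is arbitrary,

$$
V_n\le J(b)\le\sigma^2+H\int(1+x^2)\gamma^2+o(h)=\sigma^2+\frac{H}{2\arctan\ell}+o(h).
$$

As $\ell$ is also arbitrary, $V_n\le\sigma^2+H/\pi+o(h)$.

**Step 3. The lower bound.** Now let $\gamma(x)=1/[\pi(1+x^2)]$. Let $\alpha$ and $v$ be the functions

$$
a^0(\theta)+\Delta\,r(\theta/h)\qquad\text{and}\qquad\frac\Delta h\,\gamma(\theta/h),
$$

each with its mean subtracted. The function $\alpha$ is smooth and increasing, because

$$
(\Gamma+x\gamma)'=\frac{2}{\pi(1+x^2)^2}=-\frac{\gamma'(x)}x .
$$

The same identity gives $\theta\alpha'=-h^2v'$. Also, $\sup|\alpha|$ and $\mathbb E|v|$ are $O(1)$, while $\sup|v|$ and $\mathbb Ev^2$ are $O(\sqrt n)$.

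We have $r(x)=O(|x|^{-3})$ at infinity, $\int_0^\infty r=-1/\pi$, and $\int_{-\infty}^0r=1/\pi$. Changing variables to $x=\theta/h$ and using dominated convergence,

$$
\begin{aligned}
\mathbb E[(\theta-a^0)(\alpha-a^0)]&=H/\pi+o(h),\\
\mathbb E(\alpha-a^0)^2+h^2\,\mathbb Ev^2&=H\int(1+x^2)\gamma^2+o(h)=H/\pi+o(h).
\end{aligned} \tag{11}
$$

The same calculation gives $\mathbb E\alpha^2=\sigma^2+O(h)$. Consider the decision

$$
y=\frac1n\sum_i\alpha(\theta_i)-\frac1{n^2}\sum_{i\ne j}\alpha(\theta_i)\,v(\theta_j).
$$

Its interim mean is $A=\alpha/n$. Given $\theta_1=\theta$, the terms involving zero, one, and two other agents are orthogonal. Hence

$$
\begin{aligned}
n\|y_\theta\|^2={}&\frac{\alpha(\theta)^2}n+\frac{n-1}n\,\mathbb E\Big[\alpha(\theta_2)-\frac{\alpha(\theta_2)v(\theta)+\alpha(\theta)v(\theta_2)}n\Big]^2\\
&+\frac{(n-1)(n-2)}{n^3}\Big[\mathbb E\alpha^2\,\mathbb Ev^2+(\mathbb E[\alpha v])^2\Big]\\
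={}&\mathbb E\alpha^2+h^2\big(\mathbb Ev^2-2v(\theta)\big)+O(1/n),
\end{aligned}
$$

uniformly in $\theta$. For a large constant $K$, the formula

$$
nS(\theta)=\mathbb E\alpha^2+h^2\big(\mathbb Ev^2-2v(\theta)\big)+K/n
$$

therefore defines a plan. It satisfies $S'=2\theta A'$. The derivative of type $\theta$'s payoff in his report $\theta'$ is thus $2(\theta-\theta')A'(\theta')$, so the plan is truthful. By (11), its welfare is

$$
\begin{aligned}
2\,\mathbb E[\theta\alpha]-n\,\mathbb ES&=\sigma^2+2\,\mathbb E[(\theta-a^0)(\alpha-a^0)]-\mathbb E(\alpha-a^0)^2-h^2\,\mathbb Ev^2-K/n\\
&=\sigma^2+H/\pi+o(h).
\end{aligned}
$$

Together with Lemma 1 and Step 2, this proves the expansion of $V_n$.

**Step 4. Generalized medians.** Under such a rule, the event $\{y>z\}$ depends only on the number $N_z$ of types above $z$. Define

$$
T_z=n^{-1/2}\,\mathbb E\Big[\sum_i\theta_i\,\Big|\,N_z\Big].
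$$

For $z$ in the interior of $\Theta$, this is the standardized binomial variable $N_z$ multiplied by

$$
\sigma(z)=\frac{\mathbb E[\theta\mathbf 1_{\theta>z}]}{\sqrt{F(z)(1-F(z))}}.
$$

The function $\sigma(z)$ is continuously differentiable near zero, with $\sigma(0)=\sigma$.

Welfare equals $2\,\mathbb E\int_0^y(\sum_i\theta_i-nz)\,dz$. Condition on $N_z$ at each $z$, bound the integrand by its positive part, and substitute $z=\pm x/\sqrt n$. This gives a bound that does not depend on the rule:

$$
W\le2\iint_{0\le x\le\xi}\Big[\mathbb P\big(T_{x/\sqrt n}>\xi\big)+\mathbb P\big(T_{-x/\sqrt n}<-\xi\big)\Big]\,d\xi\,dx .
$$

By Jensen's inequality, $\mathbb ET_z^8$ is bounded uniformly in $z$ and $n$. The region $\xi>n^{1/10}$ therefore contributes $O(n^{-3/5})$. On the remaining region, apply (5) and treat its four parts separately.

- The remainders contribute $O(n^{-4/5})$.
- The fractional-part terms have size $O(n^{-1/2})$. In $\xi$, each is a normal density times a mean-zero periodic function of period $O(n^{-1/2})$. Integration by parts gives $O(1/n)$ for each $x$, and so $O(n^{-9/10})$ in total.
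- The terms with the factor $(1-2p)(1-w^2)$ are even in $w$ and enter the two tails with opposite signs. By dominated convergence, they contribute $o(n^{-1/2})$ together.
- In the normal terms, the first-order effects of $\sigma(x/\sqrt n)$ and $\sigma(-x/\sqrt n)$ cancel. By dominated convergence, they contribute $4\int_0^\infty\xi\,\Phi(-\xi/\sigma)\,d\xi+o(n^{-1/2})=\sigma^2+o(n^{-1/2})$.

Thus $W\le\sigma^2+o(n^{-1/2})$, uniformly over generalized median rules. ∎
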